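\documentclass[a4paper, 11pt]{article}
\title{A Lefschetz theorem for real algebraic cycles and the algebraic cohomology of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\maketitle

\begin{abstract}
For every closed connected three-manifold $M$, we determine which subrings of $H^*(M;\F)$ are the ring of algebraic classes of a real algebraic model of $M$: they are the graded subrings containing $w_1(M)$ and $H^3(M;\F)$. In any dimension $m\geq 2$, we realize exactly, up to degree $(m+1)/2$, every subring which is generated by the Stiefel-Whitney classes of a family of vector bundles containing the tangent bundle.

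The main step is a Lefschetz theorem for real algebraic cycles which holds one step beyond the middle codimension. It also shows that, on a very general real hypersurface of degree at least $6$ in $\PP^4$, the real locus of every algebraic curve is homologous modulo $2$ to zero or to a plane section.
\end{abstract}

\section{Introduction}

In \cite{To}, A. Tognoli proved that every closed smooth manifold $M$ has an algebraic model, that is, $M$ is diffeomorphic to the real locus of a smooth projective real variety $X$. By the work of A. Borel and A. Haefliger (\cite{BH}), the subvarieties of $X$ define a graded subring $H^*_{\alg}(X(\R))$ of $H^*(M;\F)$, which contains the Stiefel-Whitney classes of $M$. This subring depends on the model, and the realization problem asks which subrings occur. R. Benedetti and M. Ded\`o found classes which are algebraic on no model (\cite{BD}). J. Bochnak and W. Kucharz determined the possible groups $H^1_{\alg}$ and, for orientable manifolds of dimension at least $5$, the possible groups $H^2_{\alg}$ (\cite{BK1}, \cite{BK2}). Kucharz studied the problem for the whole ring in \cite{Ku1}, \cite{Ku2} and \cite{Ku3}, and obtained realization theorems under additional hypotheses, in particular for spin manifolds. To our knowledge, a complete answer was available only in dimension at most $2$.

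The difficulty in dimension $3$ is to prevent classes of curves from being algebraic. O. Benoist and O. Wittenberg observed in \cite{BW1} that all the non-algebraic classes known before their work are explained by the topology or the Hodge structure of the complexification, and they gave a first example of another kind, by degeneration to positive characteristic. They also showed that these two obstructions vanish for curves on a smooth hypersurface of $\PP^4$. In \cite{BW2}, Question 9.12, they ask, by analogy with a conjecture of P. Griffiths and J. Harris (\cite{GH}), whether the Chow group of $1$-cycles of a very general real hypersurface of degree at least $6$ in $\PP^4$ is generated by a plane section.

In this paper, we solve the realization problem in dimension $3$: a graded subring is the ring of algebraic classes of a model if and only if it contains $w_1$ and the top degree (theorem \ref{three}). In any dimension $m\geq 2$, we prescribe the algebraic classes in all degrees $c\leq (m+1)/2$, for any subring generated by the Stiefel-Whitney classes of the tangent bundle and of finitely many other bundles (theorem \ref{realization}). This determines the possible pairs $(H^1_{\alg},H^2_{\alg})$ in every dimension $m\geq 3$ (corollary \ref{onetwo}).

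These results come from a Lefschetz theorem: on a very general real complete intersection of dimension $m$ and of large multidegree, every algebraic class of degree $c\leq (m+1)/2$ extends to the real locus of the ambient variety (theorem \ref{lefschetz}). For hypersurfaces of $\PP^4$, degree $6$ is enough, and we prove unconditionally two consequences of a positive answer to the question of Benoist and Wittenberg. The group $H^2_{\alg}$ is generated by a plane section and, if there is no real point and the degree is a multiple of $4$, every geometrically integral curve has odd genus (theorem \ref{p4}). We do not determine the Chow group itself, nor the algebraic classes of degree $c$ with $(m+1)/2<c<m$.

For $2c\leq m$, the Lefschetz theorem follows from the classical theorems of Lefschetz and Noether-Lefschetz, applied to the equivariant cycle class of V. A. Krasnov and J. van Hamel (\cite{Kr}, \cite{VH}). The new case is $2c=m+1$. There, the theorems of M. Nori and of M. Green and C. Voisin (\cite{No}, \cite{Gr}) attach to a cycle a canonical class with rational coefficients. Such a class says nothing about the real locus until we know that it is integral. We prove that it is (proposition \ref{integral}), by comparing two weights near a point where the hypersurface degenerates into $m+1$ transverse branches. The idea of drawing integral information on cycles from one well-chosen specialization appears, in a $p$-adic form, in the work of S. Bloch and H. Esnault (\cite{BE}).
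\\

Section \ref{sect_recall} collects the known results that we use, on cycle classes, on families of hypersurfaces and on weights.

In section \ref{sect_lef}, we construct the canonical class, prove its integrality and deduce the Lefschetz theorem. The section ends with the case of $\PP^4$.

In section \ref{sect_models}, we embed a given manifold into an ambient manifold obtained by surgery, and we cut out the required models in an algebraic model of the latter.

\section{Cycle classes and hypersurface sections} \label{sect_recall}

If $V$ is a real or complex variety, its homology and cohomology are those of $V(\C)$, with coefficients in $\Z$ unless others are indicated. The cohomology of a real locus $V(\R)$, and of the manifolds of section \ref{sect_models}, has coefficients in $\F$. We set $G=\mathrm{Gal}(\C/\R)$, and $\Z(c)$ is the group $\Z$ on which complex conjugation acts by $(-1)^c$.

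\subsection{Algebraic classes and equivariant classes}

Let $X$ be a smooth projective real variety. The group $H^c_{\alg}(X(\R))\subset H^c(X(\R))$ is generated by the Borel-Haefliger classes of the integral subvarieties $Z$ of codimension $c$. If $Z$ is not geometrically integral, then $\dim Z(\R)<\dim Z$ and its class is zero. The algebraic classes form a subring, they are preserved by pull-backs, and they include the Stiefel-Whitney classes of the algebraic vector bundles on $X(\R)$ (\cite{BH}, \cite{BT}, \cite{BCR} chapters 11 and 12).

Let $(V,V')$ be a pair of $G$-spaces such that $H^i(V,V')=0$ for $i<k$. The Hochschild-Serre spectral sequence $H^a(G,H^b(V,V';\Z(c)))\Rightarrow H^{a+b}_G(V,V';\Z(c))$ gives
\begin{equation}\label{HS}
H^i_G(V,V';\Z(c))=0 \text{ for } i<k, \qquad H^k_G(V,V';\Z(c))=H^k(V,V';\Z(c))^G. \tag{2.1}
\end{equation}
In particular, the fundamental class of $Z$ defines an element of $H^{2c}_G(X,X\setminus Z;\Z(c))$. Its image in $H^{2c}_G(X;\Z(c))$ is the equivariant cycle class $\cl(Z)$.

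\begin{theo} \label{psi} {\rm(\cite{Kr}, \cite{VH}, see also \cite{BW1} section 1)} Let $\psi : H^{2c}_G(X;\Z(c))\to H^c(X(\R))$ be the map obtained by reducing modulo $2$, restricting to $X(\R)$ and taking the component of degree $c$ in $H^{2c}_G(X(\R);\F)=\bigoplus_{i\leq 2c}H^i(X(\R))$. Then $\psi(\cl(Z))$ is the Borel-Haefliger class of $Z$.
\end{theo}

The map $\psi$ commutes with pull-backs. We say that an element of $H^{2c}_G(X;\Z(c))$ is a Hodge class if its image in $H^{2c}(X;\Q)$ has type $(c,c)$.

\subsection{Families of hypersurfaces} \label{families}

Let $Y$ be a smooth, projective, geometrically connected real variety of dimension $m+1$, with $m\geq 2$, and let $H$ be a very ample line bundle on $Y$. We denote by $B\subset |H^{d}|$ the open set of smooth members and by $\cX\subset Y\times B$ the universal hypersurface. For a morphism $T\to B$, we write $\cX_T=\cX\times_B T$, with fibres $X_t$. A property holds for a very general member if it holds outside a countable union of proper Zariski closed subsets of $B_{\C}$. By Baire's theorem, very general real members are dense in $|H^d|(\R)$.

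\begin{theo} \label{PL} {\rm(Lefschetz, see \cite{La} and \cite{Vo} chapters 2 and 3)} Let $X=X_b$, with $b\in B(\C)$.
\begin{enumerate}
\item We have $H_i(Y,X)=0$ for $i\leq m$.
\item The group $H_{m+1}(Y,X)$ is generated by the thimbles $\Delta_j$ of a Lefschetz pencil. Any two of them are conjugate, up to sign, under $\pi_1(B(\C),b)$.
\item For each $j$, some element of $\pi_1(B(\C),b)$ acts on $H_{m+1}(Y,X)$ by $\theta\mapsto \theta\pm(\partial\theta\cdot\partial\Delta_j)\,\Delta_j$.
\end{enumerate}
\end{theo}

\begin{rem} The conjugacy and the Picard-Lefschetz formula are usually stated for the vanishing cycles $\partial \Delta_j$, and their proofs apply to the thimbles. Indeed, a thimble is determined up to sign by a path from $b$ to a general point of the irreducible discriminant. The corresponding monodromy is induced by a homeomorphism of $(Y,X)$ supported in a Milnor ball $\mathbb{B}$, and $\partial : H_{m+1}(\mathbb{B},X\cap\mathbb{B})\to H_m(X\cap\mathbb{B})$ is an isomorphism.
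\end{rem}

\begin{theo} \label{nori} {\rm(\cite{No} Theorem 4)} There is an integer $d_0$, depending on $(Y,H)$, such that for $d\geq d_0$ and for every smooth morphism $T\to B_{\C}$, we have $H^i(Y\times T,\cX_T;\Q)=0$ for $i\leq 2m$.
\end{theo}

We will say that $d$ is \emph{large} if $d\geq\max(d_0,m+2)$.

\begin{theo} \label{GV} {\rm(Green and Voisin, see \cite{Gr} and \cite{Vo} chapter 7)} On a very general complex hypersurface of degree $d\geq 6$ in $\PP^4$, every homologically trivial $1$-cycle has a torsion Abel-Jacobi invariant.
\end{theo}

\subsection{Weights of germs} \label{germs}

Let $V'\subset V$ be locally closed subvarieties of a complex variety $\overline V$, and let $q$ be a point of $\overline V$. We set
$$H^k(V,V')_q=\varinjlim_{\Omega} H^k(V\cap\Omega,V'\cap\Omega),$$
where $\Omega$ runs over the Euclidean neighbourhoods of $q$ in $\overline V$. These groups are stalks of direct images of constant sheaves, so M. Saito's theory (\cite{Sa} section 4) applies to them. With rational coefficients, they have the following standard properties.
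\begin{itemize}
\item They carry mixed Hodge structures. The restriction $H^k(V,V';\Q)\to H^k(V,V';\Q)_q$, the pull-backs by algebraic maps and the maps of the exact sequence of a pair are morphisms of mixed Hodge structures.
\item If $\overline V$ is smooth at $q$ and $V$ is, near $q$, the complement of a normal crossing divisor, then $H^k(V;\Q)_q$ is pure of weight $2k$.
\end{itemize}

\section{Extension of algebraic classes to the ambient variety} \label{sect_lef}

We keep the notation of paragraph \ref{families}. In paragraphs \ref{linking} and \ref{sect_int}, we assume that
\begin{equation}\label{hyp}
m=2c-1 \text{ with } c\geq 2, \text{ and either $d$ is large, or } (Y,H)=(\PP^4,\mathcal{O}(1)) \text{ and } d\geq 6. \tag{3.1}
\end{equation}
In both cases $d\geq m+2$. Our aim is to extend to $Y$ the equivariant class of a subvariety $Z$ of codimension $c$ in a very general member $X$. We will do so by lifting the fundamental class of $Z$ to the group $H^{2c}(Y,X\setminus Z)$, first rationally, then integrally, and finally equivariantly.

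\subsection{The linking class} \label{linking}

\begin{lem} \label{spread} Let $b\in B(\R)$ be very general, and let $Z\subset X_b$ be any geometrically integral real subvariety of codimension $c$. There exist a smooth geometrically connected real variety $T$, a smooth morphism $T\to B$, a point $t_0\in T(\R)$ above $b$ and a closed subscheme $\cZ\subset\cX_T$ such that
\begin{itemize}
\item $\cZ$ is flat over $T$, its fibres $Z_t$ are geometrically integral, and $Z_{t_0}=Z$,
\item the triple $(Y\times T,\cX_T,\cZ)$ is topologically locally trivial over $T(\C)$.
\end{itemize}
\end{lem}

\begin{proof} The geometrically integral subschemes of codimension $c$ in the fibres of $\cX\to B$ form an open subscheme of the relative Hilbert scheme, which is a countable union of real schemes of finite type. An algebraic family is topologically locally trivial over a dense Zariski open subset of its base (\cite{Ve}), and we can intersect this subset with its conjugate. By generic smoothness and noetherian induction, we can therefore partition the parameter space into countably many smooth irreducible real varieties $T$, over which the triple is locally trivial, and which either are smooth over $B$ or do not dominate $B$. We take $b$ outside the closures of the images of the latter ones. The stratum containing the point $[Z]$ is smooth, irreducible and has a real point, so it is geometrically connected.
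\end{proof}

We fix such a family and we set $U=\cX_T\setminus\cZ$. For $t\in T(\C)$, let
$$\Gamma_t=H_{m+1}(Y,X_t\setminus Z_t).$$
By Alexander duality, $H_i(X_t,X_t\setminus Z_t)$ vanishes for $i<2c=m+1$. For $i=2c$, it is infinite cyclic, generated by the class $\mu_t$ of a small normal disc to $Z_t$. By theorem \ref{PL}, it follows that $H_i(Y,X_t\setminus Z_t)=0$ for $i\leq m$, and that the sequence
\begin{equation}\label{gamma}
\Z\,\mu_t\longrightarrow\Gamma_t\longrightarrow H_{m+1}(Y,X_t)\longrightarrow 0 \tag{3.2}
\end{equation}
is exact. In particular, $H^{m+1}(Y,X_t\setminus Z_t;A)=\mathrm{Hom}(\Gamma_t,A)$ for $A=\Z$ and $A=\Q$.

\begin{lem} \label{rational} The restriction map
$$H^{m+1}(Y\times T,U;\Q)\longrightarrow H^{m+1}(\cX_T,U;\Q)=\Q\,[\cZ]$$
is an isomorphism.
\end{lem}

\begin{proof} If $d$ is large, this follows from the exact sequence of the triple and from theorem \ref{nori}, since $m+2\leq 2m$.

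Suppose now that $Y=\PP^4$ and $d\geq 6$. By the Leray spectral sequence, the source of the map is the space of flat sections of the local system $\mathrm{Hom}(\Gamma_t,\Q)$, and the map is the evaluation on $\mu_t$. Its kernel is the space of $\pi_1(T(\C))$-invariants in $H^4(\PP^4,X_t;\Q)=H^3(X_t;\Q)$. This space is zero, because the image of $\pi_1(T(\C))$ has finite index in $\pi_1(B(\C))$, and the monodromy group of the universal hypersurface is Zariski dense in the symplectic group (\cite{De} Th\'eor\`eme 4.4.1).

For the surjectivity, let $t\in T(\C)$ be a point such that theorem \ref{GV} applies to $X_t$. Let $e$ be the degree of $Z_t$, let $\Pi$ be a general plane and let $E=\Pi\cap X_t$, a smooth curve disjoint from $Z_t$. The cycle $dZ_t-eE$ is homologically trivial, so its Abel-Jacobi invariant is torsion. By the description of this invariant as an extension class (\cite{Ja} section 9), there is a class of type $(2,2)$ in $H^3(X_t\setminus(Z_t\cup E);\Q)$ with residue $dZ_t-eE$. We take its coboundary in $H^4(\PP^4,X_t\setminus(Z_t\cup E);\Q)$, and we add $e$ times the image of the class $[\Pi]\in H^4(\PP^4,\PP^4\setminus\Pi)$. The sum has type $(2,2)$ and restricts to $d[Z_t]$ in $H^4(X_t,X_t\setminus(Z_t\cup E);\Q)$. It therefore lies in the mixed Hodge substructure $H^4(\PP^4,X_t\setminus Z_t;\Q)$. Hence $\mathrm{Hom}(\Gamma_t,\Q)$ contains a class of type $(2,2)$ with value $1$ on $\mu_t$.

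The spaces $\mathrm{Hom}(\Gamma_t,\Q)$ form a variation of mixed Hodge structure with weights $3$ and $4$. On the universal cover of $T(\C)$, it has countably many flat rational sections with value $1$ on $\mu_t$, and each of them has type $(2,2)$ along a closed analytic subset. By Baire's theorem, one of them has type $(2,2)$ everywhere. Such a section is unique, since $H^3(X_t;\Q)$ has weight $3$. So it descends to $T(\C)$.
\end{proof}

\begin{de} The linking class of the family is the element $\lambda\in H^{m+1}(Y\times T,U;\Q)$ which restricts to $[\cZ]$. We denote by $\lambda_t:\Gamma_t\to\Q$ its restriction to the fibre over $t$.
\end{de}

The isomorphism of lemma \ref{rational} respects the mixed Hodge structures and complex conjugation. Consequently, $\lambda$ has type $(c,c)$, and in particular weight $m+1$, and complex conjugation multiplies it by $(-1)^c$. We also have $\lambda_t(\mu_t)=1$ for all $t$.

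\subsection{Integrality of the linking class} \label{sect_int}

\begin{prop} \label{integral} For every $t\in T(\C)$, we have $\lambda_t(\Gamma_t)\subset\Z$.
\end{prop}

By (\ref{gamma}), $\lambda_t$ induces a homomorphism
$$\overline\lambda_t:H_{m+1}(Y,X_t)\longrightarrow\Q/\Z,$$
which is locally constant in $t$. As $T(\C)$ is connected, it is enough to show that $\overline\lambda_t=0$ for one $t$. We work over $\C$ until the end of this paragraph.

By spreading out a closed point of the generic fibre of $T\to B$, we obtain a dense Zariski open subset $B^\circ\subset B$ and a morphism $T'\to T$ such that $T'$ is a finite \'etale cover of $B^\circ$. For $b\in B^\circ$, we set
$$K_b=\bigcap_{t\in T'_b}\ker\overline\lambda_t\ \subset\ H_{m+1}(Y,X_b).$$
This subgroup is stable under $\pi_1(B^\circ,b)$, and hence under its quotient $\pi_1(B,b)$. We are going to exhibit an element of $K_b$ whose orbit generates the whole group.
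\\

Let $F_1$ be an equation of a member of $B^\circ$ and let $p\in Y$ be a point where $F_1\neq 0$. We choose sections $\sigma,\sigma_0,\dots,\sigma_m$ of $H$ such that $\sigma(p)\neq0$, the functions $z_i=\sigma_i/\sigma$ are local coordinates centred at $p$, and the function $u=F_1/\sigma^d$ has value $1$ at $p$. After multiplying the $\sigma_i$ by a large constant, we may assume that $z$ identifies a neighbourhood $\Omega$ of $p$ with the polydisc of radius $2$, and that $u$ is as close to $1$ on $\Omega$ as we wish. We set
$$F_0=\sigma_0\cdots\sigma_m\,(\sigma-\sigma_0-\dots-\sigma_m)\,\sigma^{d-m-2},\qquad X^\tau=\{F_0=\tau F_1\}.$$
The hypersurface $X^\tau$ belongs to $B^\circ$ for all but finitely many $\tau\in\C$. On $Y^\circ=\{\sigma F_1\neq0\}$, it has equation
$$x_0x_1\cdots x_m=\tau,\qquad\text{where } x_0=z_0\,(1-z_0-\dots-z_m)/u \text{ and } x_i=z_i \text{ for } i\geq1.$$
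We fix a small number $\rho>0$ such that, for every $u$ close enough to $1$, the map $x$ identifies a neighbourhood $P\subset\Omega$ of $p$ with the polydisc of radius $2\rho$. Let
$$D^\circ=\{\tau\in\C~|~0<|\tau|<(2\rho)^{m+1},\ X^\tau\in B^\circ\}.$$
For $\tau\in D^\circ$, the set $X^\tau\cap P$ retracts by deformation onto the torus
$$R^\tau=X^\tau\cap P\cap\{|x_0|=\dots=|x_m|\},$$
and $(x_1,\dots,x_m):X^\tau\cap P\to(\C^*)^m$ is a homotopy equivalence. Thus $H_{m+1}(P,X^\tau\cap P)=H_m(X^\tau\cap P)=\Z$. We denote by $\Theta^\tau\in H_{m+1}(Y,X^\tau)$ the image of the generator. It is a flat section over $D^\circ$.

\begin{lem} \label{sphere} If $u$ is close enough to $1$, there exist $\tau\in D^\circ$ and $\theta\in H_{m+1}(Y,X^\tau)$ such that $\partial\Theta^\tau\cdot\partial\theta=\pm1$.
\end{lem}

\begin{proof} We first consider, in the polydisc $\Omega$, the limit case where $u=1$ and $\tau=\rho^{m+1}$. On the open real simplex $\{z_i>0,\ \sum z_i<1\}$, the function $z_0\cdots z_m(1-\sum z_i)$ has a strictly concave logarithm and tends to $0$ at the boundary. As $\rho$ is small, its level set $S$ at the value $\tau$ is a smooth $m$-sphere, contained in the smooth locus of the complex level set. The functions $x_i$ are real and positive on $S$, so $S$ meets $R^\tau$ exactly at the point $x=(\rho,\dots,\rho)$ of $P$. In the local coordinates $x_1,\dots,x_m$ of the hypersurface, the tangent spaces of $S$ and $R^\tau$ at this point are $\R^m$ and $\sqrt{-1}\,\R^m$. Hence $R^\tau\cdot S=\pm1$.

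These two compact submanifolds, and their intersection number, persist under small perturbations of $u$ and $\tau$. We can then take $\tau$ in $D^\circ$. As $\Omega$ is contractible, the perturbed sphere bounds a chain in $\Omega$, and we take for $\theta$ the class of this chain.
\end{proof}

The next lemma is the place where weights are used.

\begin{lem} \label{torus} For every $\tau\in D^\circ$ and every $t\in T'$ above $X^\tau$, we have $\overline\lambda_t(\Theta^\tau)=0$.
\end{lem}

\begin{proof} The inverse image in $T'$ of the pencil, deprived of $\tau=0$ and $\tau=\infty$, is a smooth curve. Since $D^\circ$ is connected, we can lift paths and assume that $t$ is arbitrarily close to a point $o$ above $\tau=0$ in the smooth completion of this curve. We choose a connected Zariski neighbourhood $\overline C$ of $o$ in this completion, with a regular function $s$ whose only zero is a simple zero at $o$, such that $C=\overline C\setminus\{o\}$ is contained in $T'$ and $\tau=ws^e$, where $w$ is a unit and $e\geq1$. The pull-back of $\lambda$ to $H^{m+1}(Y\times C,U_C;\Q)$ lies in the step $W_{m+1}$ of the weight filtration. It restricts to $[\cZ_C]$ on $(\cX_C,U_C)$, as one checks on a fibre.

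Let $q_0=(p,o)\in Y\times\overline C$. Near $q_0$, the variety $Y\times C$ has the homotopy type of a circle. Since $m\geq 2$, the coboundary
$$H^m(U_C;\Q)_{q_0}\longrightarrow H^{m+1}(Y\times C,U_C;\Q)_{q_0}$$
is an isomorphism. The germ of $\lambda$ is therefore the coboundary of a class $\eta\in W_{m+1}H^m(U_C;\Q)_{q_0}$. The coboundary of $\eta$ for the pair $(\cX_C,U_C)$ is the germ of $[\cZ_C]$.

We compare $\eta$ with an integral class, on a smooth partial completion of $\cX_C$. Let $\cV$ be the smooth locus of the subscheme of $Y^\circ\times\overline C\times\mathbb{A}^1$ defined by
$$s=y\,x_1\cdots x_m,\qquad x_0=w\,y\,s^{e-1},$$
where $y$ is the coordinate of $\mathbb{A}^1$. By the implicit function theorem, $\cV$ contains the point $q=(p,o,0)$, and $y,x_1,\dots,x_m$ are local coordinates of $\cV$ at $q$. The two equations imply $x_0\cdots x_m=\tau$, and the projection identifies $\cV_C=\cV\cap\{s\neq0\}$ with the open subset $\cX_C\cap(Y^\circ\times C)$ of $\cX_C$. Near $q$, the open set $\cV_C$ is the complement of the normal crossing divisor $yx_1\cdots x_m=0$.

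Let $U'=\cV_C\setminus\cZ_C$, and let $\cZ'$ be the closure of $\cZ_C\cap\cV_C$ in $\cV$. Its fundamental class is an element of $H^{m+1}(\cV,\cV\setminus\cZ';\Z)$, of weight $m+1$. As $\cV$ is locally contractible, the germ of this class at $q$ is the coboundary of a unique class
$$\eta'\in H^m(\cV\setminus\cZ';\Z)_q,$$
whose rational image lies in $W_{m+1}$ (if $q\notin\cZ'$, then $\eta'=0$).

The images of $\eta$ and $\eta'$ in $H^m(U';\Q)_q$ have the same coboundary in $H^{m+1}(\cV_C,U';\Q)_q$, namely the germ of $[\cZ_C]$. So their difference belongs to the image of $H^m(\cV_C;\Q)_q$, which is pure of weight $2m$ by paragraph \ref{germs}. This difference also belongs to $W_{m+1}$, and $m+1<2m$. Therefore
\begin{equation}\label{equal}
\eta=\eta' \quad\text{in } H^m(U';\Q)_q. \tag{3.3}
\end{equation}

It remains to evaluate these classes on the torus. We choose a polydisc $P'\subset P$ around $p$ and a disc $D\subset\overline C$ around $o$, such that $\eta$ is represented on $U_C\cap(P'\times D)$ by a class whose coboundary is the restriction of $\lambda$. We then choose a polydisc $Q\subset\cV$ around $q$, in the coordinates $y,x_1,\dots,x_m$, which maps into $P'\times D$ and on which (\ref{equal}) holds. For $t$ close to $o$, the fibre
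$$Q_t=Q\cap\{y\,x_1\cdots x_m=s(t)\}$$
is an open subset of $X_t\cap P'$, and $(x_1,\dots,x_m):Q_t\to(\C^*)^m$ is a homotopy equivalence. So $H_m(Q_t)\to H_m(X_t\cap P)$ is an isomorphism. Since $Z_t$ has real codimension $m+1$, the generator is represented by a cycle $R$ of $Q_t\setminus Z_t$. This cycle bounds a chain in $P'$, whose class $\gamma\in\Gamma_t$ lifts $\Theta^\tau$. We obtain
$$\lambda_t(\gamma)=\pm\eta(R)=\pm\eta'(R)\in\Z. \qedhere$$
\end{proof}

\begin{proof}[Proof of proposition \ref{integral}] Let $\tau$ and $\theta$ be given by lemma \ref{sphere}, and let $b\in B^\circ$ be the point corresponding to $X^\tau$. By lemma \ref{torus}, $\Theta^\tau\in K_b$. Let $n_j=\partial\Theta^\tau\cdot\partial\Delta_j$, where the $\Delta_j$ are the thimbles of theorem \ref{PL}. As $\theta$ is an integral combination of thimbles, the integers $n_j$ generate the unit ideal.

The group $K_b$ is stable under monodromy. By the Picard-Lefschetz formula, it contains $n_j\Delta_j$ for all $j$. By conjugacy, it contains $n_j\Delta_i$ for all $i$ and $j$. So it contains every thimble, and $K_b=H_{m+1}(Y,X_b)$. Hence $\overline\lambda_t=0$ for $t\in T'_b$, and then for all $t\in T(\C)$.
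\end{proof}

\begin{rem} The inequality $m+1<2m$ fails for $m=1$. This is to be expected, since the torsion points of the Jacobian of a curve are all represented by divisors.
\end{rem}

\subsection{The Lefschetz theorem}

We return to real varieties.

\begin{theo} \label{odd} Assume (\ref{hyp}). Let $X$ be a very general real member of $|H^d|$ and let $Z\subset X$ be a geometrically integral real subvariety of codimension $c$. Then $\cl(Z)$ is the restriction of a Hodge class $\xi\in H^{2c}_G(Y;\Z(c))$.
\end{theo}

\begin{proof} We take a family as in lemma \ref{spread}. By proposition \ref{integral}, $\lambda_{t_0}$ belongs to the torsion-free group $H^{2c}(Y,X\setminus Z)$. As $t_0$ is real, complex conjugation multiplies $\lambda_{t_0}$ by $(-1)^c$. The pair $(Y,X\setminus Z)$ has no cohomology in degree less than $2c$, so by (\ref{HS}) the class $\lambda_{t_0}$ defines an element
$$\lambda_G\in H^{2c}_G(Y,X\setminus Z;\Z(c)).$$
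By (\ref{HS}) for the pair $(X,X\setminus Z)$, this element restricts to the equivariant fundamental class of $Z$. Its image $\xi$ in $H^{2c}_G(Y;\Z(c))$ therefore restricts to $\cl(Z)$. Finally, $\xi$ is a Hodge class because $\lambda$ has type $(c,c)$.
\end{proof}

In smaller codimensions, the corresponding statement is classical. We include the argument.

\begin{lem} \label{even} Let $d$ be large, let $X$ be a very general real member of $|H^d|$, of dimension $m$, and let $\xi\in H^{2c}_G(X;\Z(c))$. If $m>2c$, or if $m=2c$ and $\xi$ is a Hodge class, then $\xi$ extends to $H^{2c}_G(Y;\Z(c))$.
\end{lem}

\begin{proof} The obstruction lies in $H^{2c+1}_G(Y,X;\Z(c))$. By theorem \ref{PL} and (\ref{HS}), this group is zero if $m>2c$, and it embeds into the torsion-free group $H^{m+1}(Y,X)$ if $m=2c$. In the second case, it is thus enough to extend the image of $\xi$ in $H^{2c}(X;\Q)$.

Hodge loci are algebraic (\cite{CDK}), so the Hodge classes of a very general member remain Hodge classes under every parallel transport. They form a polarizable variation of type $(c,c)$ with an integral structure, which becomes constant on a finite \'etale cover $T$ of $B_{\C}$. By the degeneration of the Leray spectral sequence, they extend to $H^{2c}(\cX_T;\Q)$. By theorem \ref{nori}, they extend to $H^{2c}(Y\times T;\Q)$, since $2c+1\leq 2m$. So they come from $Y$.
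\end{proof}

\begin{theo} \label{lefschetz} Let $Y$ be a smooth, projective, geometrically connected real variety of dimension $n$, with a very ample line bundle $H$, and let $2\leq m<n$. Let
$$X=Y_m\subset Y_{m+1}\subset\dots\subset Y_n=Y$$
be a chain in which each $Y_j$ is a very general real member of the linear system $|H^{d_j}|$ on $Y_{j+1}$, with $d_j$ large for $(Y_{j+1},H)$. Then, for $1\leq c\leq(m+1)/2$,
$$H^c_{\alg}(X(\R))\subset\mathrm{Im}\big(H^c(Y(\R))\to H^c(X(\R))\big).$$
\end{theo}

\begin{proof} Let $Z\subset X$ be geometrically integral of codimension $c$. We extend the Hodge class $\cl(Z)$ along the chain. If $m=2c-1$, theorem \ref{odd} extends it to a Hodge class on $Y_{2c}$. In all cases we now have either a Hodge class on $Y_{2c}$ or a class on some $Y_j$ with $j>2c$, and lemma \ref{even} provides the remaining steps. So $\cl(Z)$ is the restriction of a class $\xi\in H^{2c}_G(Y;\Z(c))$. By theorem \ref{psi}, the Borel-Haefliger class of $Z$ is the restriction of $\psi(\xi)$.
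\end{proof}

\subsection{The case of hypersurfaces of $\PP^4$}

\begin{theo} \label{p4} Let $X\subset\PP^4_{\R}$ be a very general real hypersurface of degree $d\geq6$.
\begin{enumerate}
\item The group $H^2_{\alg}(X(\R))$ is generated by the class of a plane section.
\item If $X(\R)=\emptyset$ and $d$ is a multiple of $4$, every geometrically integral real curve on $X$ has odd geometric genus.
\end{enumerate}
\end{theo}

\begin{proof} Let $Z\subset X$ be a geometrically integral real curve. By theorem \ref{odd}, $\cl(Z)$ is the restriction of a class $\xi\in H^4_G(\PP^4;\Z(2))$. The first point follows from theorem \ref{psi}, since $H^2(\PP^4(\R))$ is generated by the class of a plane.

For the second point, consider the $8$-manifold $V=(\PP^4(\C)\setminus\PP^4(\R))/G$, which contains the closed $6$-manifold $X(\C)/G$. Let $\omega\in H^1(V;\F)$ be the class of the double cover, and let $\overline\xi\in H^4(V;\F)$ be the class induced by $\xi$. Let $\widetilde Z$ be the normalization of $Z$, of genus $g$. The closed surface $\Sigma=\widetilde Z(\C)/G$ has Euler characteristic $1-g$, and $\omega$ pulls back to $w_1(\Sigma)$. The image of $[\Sigma]$ in $X(\C)/G$ is Poincar\'e dual to the reduction of $\cl(Z)$. Hence, in $\F$,
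$$1-g=\langle\omega^2,[\Sigma]\rangle=\langle\omega^2\,\overline\xi,[X(\C)/G]\rangle.$$

It remains to show that $[X(\C)/G]$ vanishes in $H_6(V;\F)=H^2_c(V;\F)$. We can choose an equation $F$ of $X$ which is positive on $\R^5\setminus\{0\}$. The class $[X(\C)/G]$ is the compactly supported Euler class defined by the section $F$ of the plane bundle $\mathcal{O}(d)/G$ over $V$. Let $\kappa$ be the sum of the squares of the coordinates. The forms $(1-a)F+a\kappa^{d/2}$, for $a\in[0,1]$, are positive, so their zeros stay in a compact subset of $V$, and we may replace $F$ by $\kappa^{d/2}$. This section vanishes to the even order $d/2$ along a smooth quadric, so its Euler class modulo $2$ is zero.
\end{proof}

\begin{ex} The quartic $(x_1^2+\dots+x_4^2+3)^2=16(x_1^2+x_2^2)$ has real locus $S^1\times S^2$ and no real point at infinity. Let $d\geq6$ be even. We multiply its homogeneous equation by a positive form of degree $d-4$, and we take a small very general real perturbation $X$. Then $X(\R)\cong S^1\times S^2$ lies in the affine chart, so $H^2_{\alg}(X(\R))=0$ whereas $H^2(X(\R))=\F$. Since $H^2(X,\mathcal{O}_X)=0$ and $\mathrm{Pic}(X)$ has no torsion, Theorem A of \cite{BW1} shows that $X$ does not satisfy the real integral Hodge conjecture.
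\end{ex}

\section{Algebraic models with prescribed algebraic classes} \label{sect_models}

Theorem \ref{lefschetz} bounds the algebraic classes of a complete intersection by the cohomology of the ambient real locus. In this section, we choose the ambient manifold so that this bound is a given subring.

Let $M$ be a closed connected smooth manifold of dimension $m\geq2$. An algebraic model of $M$ is a smooth projective real variety $X$ together with a diffeomorphism $M\to X(\R)$, which we use to regard $H^*_{\alg}(X(\R))$ as a subring of $H^*(M)$. By resolution of singularities, compact nonsingular real algebraic sets give the same subrings.

We fix real vector bundles $E_1=TM,E_2,\dots,E_r$ on $M$, and we denote by $A\subset H^*(M)$ the subring generated by their Stiefel-Whitney classes.

\subsection{An ambient manifold}

\begin{lem} \label{ambient} Let $k=m+2$. There exist a closed connected manifold $N$ of dimension $m+k$, a line bundle $\ell$ on $N$ and smooth sections $f_1,\dots,f_k$ of $\ell$, with the following properties.
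\begin{enumerate}
\item Set $N_j=\{f_1=\dots=f_j=0\}$. For $0\leq j<k$, the restriction of $f_{j+1}$ to $N_j$ is transverse to the zero section, and $N_k=M$.
\item The bundles $E_i$ extend to $N$.
\item The image of $H^*(N)\to H^*(M)$ is $A$.
\end{enumerate}
\end{lem}

\begin{proof} Let $\varphi:M\to\mathbb{G}$ be a map to a product of finite-dimensional real Grassmannians which classifies the $E_i$. We have $\varphi^*H^*(\mathbb{G})=A$. Let $D^k$ be a closed disc. The tangent bundle of $M\times D^k$ is the pull-back of a bundle on $\mathbb{G}$, and this manifold has dimension $2(m+1)$. Surgery below the middle dimension (\cite{Wa} Theorem 1.2), performed in the interior of $M\times D^k$, gives a compact manifold $W$ with boundary $M\times\partial D^k$, and an $(m+1)$-connected map $W\to\mathbb{G}$ which is induced by $\varphi$ on the boundary. In particular, $H^i(\mathbb{G})\to H^i(W)$ is an isomorphism for $i\leq m$.

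Let $a_0,\dots,a_k$ be the homogeneous coordinates of $\PP^k(\R)$. We embed $D^k$ in the chart $\{a_1\neq0\}$ and we set
$$N=\big(M\times(\PP^k(\R)\setminus\mathrm{int}\,D^k)\big)\cup_{M\times\partial D^k}W.$$
We obtain $\ell$ by gluing the pull-back of $\mathcal{O}(1)$ to the trivial bundle on $W$, by means of the trivialization $a_1$. The section $a_1$ extends to a section $f_1$ without zeros on $W$, and we extend $a_2,\dots,a_k$ to smooth sections $f_2,\dots,f_k$ in any way. Then $N_j=M\times\PP^{k-j}(\R)$ for $j\geq1$, and the first property holds.

The maps from the two pieces of $N$ to $\mathbb{G}$ glue to an extension of $\varphi$. This gives the second property, and shows that the image of $H^*(N)$ contains $A$. Conversely, the inclusion of $M$ in $N$ is homotopic to the inclusion of a slice $M\times\{x\}$ of $\partial W$. For $i\leq m$, the image of $H^i(N)$ in $H^i(M)$ is therefore contained in the image of $H^i(W)=H^i(\mathbb{G})$, which is $A^i$.
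\end{proof}

\subsection{The realization theorem}

\begin{theo} \label{realization} There exists an algebraic model $X$ of $M$ such that $A\subset H^*_{\alg}(X(\R))$ and
$$H^c_{\alg}(X(\R))=A^c\qquad\text{for all } c\leq(m+1)/2.$$
\end{theo}

\begin{proof} Let $N$ be given by lemma \ref{ambient}. By a theorem of Benedetti and Tognoli (\cite{BT}), every closed manifold has an algebraic model on which all real vector bundles are isomorphic to algebraic ones. Let $Y$ be such a model of $N$. As $N$ is connected, we may assume that $Y$ is geometrically connected.

The class $w_1(\ell)$ is algebraic, so it is the class of a divisor, and there is a line bundle $H$ on $Y$ which induces $\ell$ on $Y(\R)$. After tensoring by a high even power of an ample bundle, we may assume that $H$ is very ample. Let $\kappa$ be the sum of the squares of a real basis of $H^0(Y,H)$. If $Y'\subset Y$ is a smooth closed subvariety and $d=2i+1$, the map $F\mapsto F/\kappa^{i}$ sends $H^0(Y',H^d)$ to the space of smooth sections of $\ell$ on $Y'(\R)$. The images of these maps increase with $i$ and, by the Weierstrass approximation theorem, their union is dense for the $C^1$ topology.

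We construct by induction on $j$ smooth subvarieties $Y=Y^{(0)}\supset Y^{(1)}\supset\dots\supset Y^{(k)}$, and diffeomorphisms $g_j:N_j\to Y^{(j)}(\R)$ which are homotopic, as maps to $N$, to the inclusions. Suppose that $Y^{(j)}$ and $g_j$ are given. Then $g_j^*\ell\cong\ell|_{N_j}$, so $f_{j+1}$ defines a smooth section of $\ell$ on $Y^{(j)}(\R)$ which is transverse to zero and vanishes along $g_j(N_{j+1})$. We approximate this section by $F/\kappa^{i}$. We can take $d=2i+1$ large for $(Y^{(j)},H)$ and then, after a small perturbation, we can take $F$ very general. Let $Y^{(j+1)}\subset Y^{(j)}$ be the zero locus of $F$. By transversality, $Y^{(j+1)}(\R)$ is isotopic to $g_j(N_{j+1})$ in $Y^{(j)}(\R)$, and this gives $g_{j+1}$.

The variety $X=Y^{(k)}$, with the diffeomorphism $g_k$, is an algebraic model of $M$, and the image of $H^*(Y(\R))$ in $H^*(M)$ is $A$. Theorem \ref{lefschetz} gives $H^c_{\alg}(X(\R))\subset A^c$ for $c\leq(m+1)/2$. On the other hand, the $E_i$ extend to bundles on $Y(\R)$, whose Stiefel-Whitney classes are algebraic. So $A\subset H^*_{\alg}(X(\R))$.
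\end{proof}

\begin{rem} For $r=1$, we obtain a model whose algebraic classes of degree at most $(m+1)/2$ are the polynomials in the Stiefel-Whitney classes of $M$. In these degrees, the classes which are algebraic on every model of $M$ are therefore exactly these polynomials.
\end{rem}

\begin{cor} \label{onetwo} Assume that $m\geq3$, and let $A_1\subset H^1(M)$ and $A_2\subset H^2(M)$ be subgroups. There exists an algebraic model $X$ of $M$ with $H^1_{\alg}(X(\R))=A_1$ and $H^2_{\alg}(X(\R))=A_2$ if and only if
\begin{enumerate}
\item $w_1(M)\in A_1$, $w_2(M)\in A_2$ and $A_1\cdot A_1\subset A_2$,
\item every element of $A_2$ is the class $w_2$ of an orientable vector bundle.
\end{enumerate}
The second condition always holds if $m\leq4$.
\end{cor}

\begin{proof} The first condition is necessary because the algebraic classes form a ring which contains the classes $w_i(M)$. The necessity of the second one is due to Benedetti and Ded\`o (\cite{BD}): if $Z$ has codimension $2$, the sheaf $\mathcal{O}_Z$ has $c_1=0$ and $c_2=-[Z]$, and it has a finite resolution by vector bundles.

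Conversely, we apply theorem \ref{realization} to the following bundles: the tangent bundle, a line bundle with $w_1=a$ for each $a\in A_1$, and an orientable bundle with $w_2=b$ for each $b\in A_2$. By the first condition, their Stiefel-Whitney classes generate a ring equal to $A_1$ in degree $1$ and to $A_2$ in degree $2$. As $2\leq(m+1)/2$, the theorem gives the required model.

Finally, the map $w_2:BSO(3)\to K(\F,2)$ is $4$-connected, so every map from a complex of dimension at most $4$ to $K(\F,2)$ lifts to $BSO(3)$.
\end{proof}

\subsection{The case of three-manifolds}

\begin{theo} \label{three} Let $M$ be a closed connected smooth $3$-manifold and let $A$ be a graded subring of $H^*(M)$, containing the unit. There exists an algebraic model $X$ of $M$ with $H^*_{\alg}(X(\R))=A$ if and only if $A$ contains $w_1(M)$ and $H^3(M)$.
\end{theo}

\begin{proof} The class $w_1(M)$ and the class of a point are algebraic on every model, so the conditions are necessary. Conversely, Wu's formula gives $w_2(M)=w_1(M)^2$, so the pair $(A^1,A^2)$ satisfies the conditions of corollary \ref{onetwo}. The model given by this corollary has the required algebraic classes in degrees $1$ and $2$, and all the classes of degree $0$ or $3$ are algebraic.
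\end{proof}

\begin{ex} Every closed connected orientable $3$-manifold, for instance $\PP^3(\R)$ or the $3$-torus, has an algebraic model in which all algebraic curves and all algebraic surfaces are homologous to zero modulo $2$. More generally, any subgroup of $H_1(M;\F)$ is the group of classes of algebraic curves on a model in which all algebraic surfaces are homologous to zero.
\end{ex}

In dimension $m\geq4$, our method does not reach the degrees $c$ with $(m+1)/2<c<m$. Theorem \ref{nori} still provides a rational linking class in these degrees, but the obstruction to its integrality is then a cohomology class of positive degree on the parameter space $T$. It cannot be computed on one fibre, as it was in paragraph \ref{sect_int}. The first case left open is that of curves on models of $4$-manifolds.

\end{document}
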